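\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\wg}{\widehat g}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\we}{\wedge}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Compact conformally K\"ahler Ricci solitons]{Compact conformally K\"ahler Ricci solitons in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

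\begin{abstract}
We classify the Ricci solitons that are conformal to a K\"ahler metric on a compact
manifold of dimension at least six. If the conformal factor is nonconstant, such a
soliton is either Einstein or a Koiso--Cao soliton. No symmetry is assumed, nor any
relation between the conformal factor and the soliton function. In particular, every
compact locally conformally K\"ahler Ricci soliton of dimension at least six is
Einstein or K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns pairs $(g,\tau)$, formed by a K\"ahler metric and a positive smooth
function on a connected manifold $M$, for which $\wg=g/\tau^2$ is a Ricci soliton. When
$M$ is compact this means, by \cite{Pe}, that
\begin{equation}\label{sol}
\widehat{\Ric}+\widehat\nabla df=\lambda\,\wg
\end{equation}
for a constant $\lambda$ and a function $f$, the {\em soliton function}.

Two kinds of compact examples with nonconstant $\tau$ are known. The first consists of
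Einstein metrics, such as those of Page and B\'erard Bergery \cite{BB}. In dimensions
greater than four these were classified by Derdzinski and Maschler \cite{DM1,DM2,DM3};
see also \cite{MMP}. The second consists of the {\em Koiso--Cao solitons} \cite{Ko,Ca},
that is, the non-Einstein K\"ahler--Ricci solitons given by the Calabi ansatz on
$\CP^1$-bundles over a compact K\"ahler--Einstein manifold. Each of these is conformal to
a second K\"ahler metric, whose complex structure is reversed along the fibres. Our main
result is that, above dimension four, there are no others.

\begin{Theorem}\label{main}
Let $(M,J,g)$ be a compact K\"ahler manifold of real dimension at least six, and let
$\tau$ be a nonconstant positive smooth function on $M$. If $\wg=g/\tau^2$ is a Ricci
soliton, then it is either Einstein or a Koiso--Cao soliton. In the latter case $\wg$ is
K\"ahler for another complex structure, $\tau$ is a special K\"ahler--Ricci potential, and
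the soliton function is an affine function of $1/\tau$.
\end{Theorem}

\begin{Corollary}\label{lck}
A compact locally conformally K\"ahler Ricci soliton of real dimension at least six is
Einstein, or is K\"ahler with respect to some complex structure.
\end{Corollary}

Special K\"ahler--Ricci potentials are recalled in \S\ref{geo}. Compactness cannot be
replaced by completeness, since the shrinking cylinder $\mathbb R\times S^{2m-1}$ is
conformal to $\mathbb C^m\smallsetminus\{0\}$. The restriction on the dimension is used
at several points of the proof, and we make no claim about dimension four.

The problem was raised by Maschler in \cite{Ma1}, where the conformal classes of K\"ahler
metrics are proposed as a place to look for compact non-K\"ahler solitons, in connection
with a question of Tian. He showed, by a local argument, that $\wg$ is of Koiso's type if
$g$ is locally irreducible and one {\em assumes} $f=1/\tau$. In \cite{Ma2} he obtained a
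partial classification under the weaker assumption $d\tau\we df=0$. Even under that
assumption a boundary value problem for a system of ordinary differential equations
remains. Derdzinski \cite[\S20]{De2} formulated it as a possible source of new compact
solitons. Theorem~\ref{main} removes the assumptions on $f$, and shows that in dimensions
at least six Derdzinski's system produces only Einstein and K\"ahler metrics.

More recently, Ribeiro and Tran \cite{RT} and Dung, Ribeiro and Tran \cite{DRT} classified
complete noncompact conformally K\"ahler solitons in dimension four, steady and shrinking
respectively, assuming that $|\widehat\nabla f|$ is locally constant on the regular level
sets of $f$. Xie \cite{Xi} proved that complete almost-K\"ahler gradient shrinking solitons
are K\"ahler. Some hypothesis of this kind is needed in Corollary~\ref{lck}: Buttsworth and
Wood \cite{BW} have constructed a compact, locally irreducible soliton that is neither
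Einstein nor K\"ahler.

The proof is organized as follows. In \S\ref{eqs} we derive the identities that the
K\"ahler condition adds to \eqref{sol}. In \S\ref{levi} we show that the level sets of $f$
are not Levi-flat. In \S\ref{kill} we prove that $d\tau\we df=0$: otherwise $M$ carries two
commuting Killing fields, whose Taylor expansions at a suitable common zero are
inconsistent. This reduces the problem to ordinary differential equations, which are
treated in \S\ref{ode} by a comparison argument for a Riccati equation. The pieces are
assembled in \S\ref{end}.

\section{The soliton equation and the K\"ahler condition}\label{eqs}

Until \S\ref{end} we assume that $(M,J,g)$ is a compact, simply connected K\"ahler manifold
of complex dimension $m\ge3$, that $\tau>0$ is nonconstant, and that $\wg=g/\tau^2$
satisfies \eqref{sol} with $f$ nonconstant. Then $\lambda>0$ by \cite{Iv1}.

\subsection{Conformal changes}
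Set
\[
\ell=m-1,\quad u=\log\tau,\quad h=f+\ell u,\quad F=f+2\ell u,\quad
\eta=du\otimes dh+dh\otimes du.
\]
We add a constant to $f$ so that Hamilton's identity reads
$\widehat\Delta f-|\widehat\nabla f|^2=-2\lambda f$. As in \cite[\S3]{Ma2}, the conformal
change formulas turn \eqref{sol} and this identity into
\begin{gather}
\Ric+\nabla dF+\eta=\gamma g,\qquad
\gamma=\lambda e^{-2u}-\Delta u+g(\nabla u,\nabla F),\label{conf}\\
\Delta f-g(\nabla F,\nabla f)=-2\lambda fe^{-2u}.\label{eig}
\end{gather}

All of these data are real-analytic. For $\wg$ and $f$ this is proved in \cite{Iv2}.
Integrability of $J$ gives $\widehat\nabla_XJ=-J\widehat\nabla_{JX}J$. In the divergence
of this identity the second derivatives on the right reduce to a curvature term, so that
$\widehat\Delta J$ is an analytic function of the point, $J$ and $\widehat\nabla J$. Hence
$J$ is analytic \cite{Mo}, and so is $u$, since $-2\,du$ is the Lee form of $(\wg,J)$. We
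will use analytic continuation without further comment.

\subsection{Differential identities}
Subscripts $i,j,k,\bi,\bj$ denote covariant derivatives for $g$ in a unitary frame $Z_i$ of
$T^{1,0}M$, and repeated indices are summed. A subscript $Z$ denotes contraction with a
vector $Z\in T^{1,0}M$. We write $\omega$ for the K\"ahler form,
$\Box\varphi=\varphi_{i\bi}=\Delta\varphi/2$, and
\[
q=u_iu_\bi,\qquad p=u_if_\bi,\qquad r=f_if_\bi,\qquad
w=u_ih_\bi+h_iu_\bi=2\ell q+2\re p.
\]
By \eqref{conf} and \eqref{eig},
\begin{equation}\label{box}
\Box u=\re p+2\ell q+\tfrac12(\lambda e^{-2u}-\gamma),\qquad
\Box f=r+2\ell\re p-\lambda fe^{-2u}.
\end{equation}
Let $M_f$ be the dense open set where $df\ne0$, and put $\sigma_{ij}=u_{ij}+u_iu_j$.

\begin{Lemma}\label{nu}
There is a complex-valued function $\nu$ on $M_f$ such that
\begin{equation}\label{20}
\sigma_{ij}=\nu f_if_j,\qquad f_{ij}=-u_if_j-f_iu_j-2\ell\nu f_if_j,\qquad
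\pa\nu\we\pa f=0.
\end{equation}
\end{Lemma}
\begin{proof}
The $(2,0)$-part of \eqref{conf} is
\begin{equation}\label{F20}
F_{ij}=-u_ih_j-h_iu_j.
\end{equation}
On a K\"ahler manifold $\varphi_{ijk}$ is totally symmetric for every function $\varphi$.
Thus $u_{ik}h_j+h_{ik}u_j=u_{ik}f_j+F_{ik}u_j$ is symmetric in $j,k$. By \eqref{F20}, so is
$\sigma_{ik}f_j$. This gives the first formula, and the second follows from \eqref{F20}.
With these two formulas, the symmetry of $u_{ijk}$ in $j,k$ reduces to that of
$\nu_kf_if_j$.
\end{proof}

\begin{Lemma}\label{bianchi}
The expression
\begin{equation}\label{sym}
\gamma_k\delta_{ij}-u_ih_{k\bj}-h_iu_{k\bj}
\end{equation}
is symmetric in $i,k$. On $M_f$ we have
\begin{equation}\label{first}
\pa(\ell\gamma-w)=\alpha\,\pa f+\kappa\,\pa u,
\end{equation}
where
\begin{equation}\label{alka}
\begin{aligned}
\alpha&=(1-\ell)q-\tfrac12w-\nu r+\tfrac12(\gamma-\lambda e^{-2u}),\\
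\kappa&=(1-2\ell)w-r+\ell\gamma+\lambda(f-\ell)e^{-2u}.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{second}
\begin{aligned}
\ell(2\sigma_{ki\bi}-\sigma_{ki}F_\bi)={}&(\ell-1)u_{k\bi}f_i-(\ell+1)f_{k\bi}u_i\\
&+\bigl(\Box f+\ell(\bar p-p)\bigr)u_k+(\Box u-3\ell q)f_k.
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
The $(1,1)$-part of \eqref{conf} is
$R_{i\bj}+F_{i\bj}=\gamma\delta_{ij}-u_ih_\bj-h_iu_\bj$. The left side defines a closed
form, and this is the symmetry of \eqref{sym}. Contracting $i$ with $j$ gives
\begin{equation}\label{contr}
\ell\gamma_k=u_ih_{k\bi}+h_iu_{k\bi}-u_k\Box h-h_k\Box u.
\end{equation}
By \eqref{20},
\begin{equation}\label{wk}
w_k=u_ih_{k\bi}+h_iu_{k\bi}+(\nu r-q)f_k-wu_k.
\end{equation}
Subtracting, we get \eqref{first} with $\alpha=q-\nu r-\Box u$ and $\kappa=w-\Box F$. Now
\eqref{box} gives \eqref{alka}.

Next, differentiate $\gamma=\lambda e^{-2u}-2\Box u+u_iF_\bi+F_iu_\bi$ and substitute
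\begin{align*}
(\Box u)_k&=\sigma_{ki\bi}-u_{k\bi}u_i-u_k\Box u-R_{k\bi}u_i,\\
R_{k\bi}u_i&=(\gamma-p-\ell q)u_k-qh_k-F_{k\bi}u_i,\\
F_{ik}u_\bi&=-qh_k-(\bar p+\ell q)u_k,
\end{align*}
the first of which is the Ricci identity. The result is
\begin{align*}
\gamma_k={}&-2\sigma_{ki\bi}+\sigma_{ki}F_\bi+2(u_{k\bi}u_i-u_k\Box u)\\
&-f_{k\bi}u_i+u_{k\bi}f_i+(\bar p-p)u_k-3qf_k.
\end{align*}
Comparison with \eqref{contr} yields \eqref{second}.
\end{proof}

On $M_f$ let $\cE=\ker\pa f\subset T^{1,0}M$. For $Z\in\cE$ we have
$\sigma_{Zi\bi}=\nu f_{Z\bi}f_i$, and so \eqref{second} becomes
\begin{equation}\label{secE}
2\ell\nu f_{Z\bi}f_i+(\ell+1)f_{Z\bi}u_i-(\ell-1)u_{Z\bi}f_i
=\bigl(\Box f+\ell(\bar p-p)\bigr)u_Z.
\end{equation}

\section{The level sets of the soliton function}\label{levi}

By the {\em Levi form} we mean the restriction of $f_{i\bj}$ to $\cE$.

\begin{Proposition}\label{notflat}
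The Levi form is nonzero on a dense open subset of $M$.
\end{Proposition}
\begin{proof}
Otherwise $\pa f\we\bpa f\we\pa\bpa f$ vanishes identically. In a unitary frame with
$Z_1,\dots,Z_\ell\in\cE$ we then have
$(\Box f)^2-f_{i\bj}f_{j\bi}=-2\sum_{i\le\ell}|f_{i\bar m}|^2$. The left side has integral
zero over $M$. Hence $f_{Z\bi}=0$ for all $Z\in\cE$.

We claim that $\pi=\pa u\we\pa f$ vanishes. Write $\nabla f=V+\bar V$ with $V=f_\bi Z_i$.
From \eqref{20} and \eqref{secE},
\begin{gather*}
\nabla_V\pi=-(2p+2\ell\nu r)\pi,\qquad Vr=(\Box f-2p-2\ell\nu r)\,r,\\
\nabla_{\bar V}\pi=\Bigl(\Box f-\frac{\Box f+\ell(\bar p-p)}{\ell-1}\Bigr)\pi.
\end{gather*}
Therefore the bounded function $\psi=|\pi|^2/r$ on $M_f$ satisfies
$(\ell-1)\,g(\nabla f,\nabla\psi)=-\psi\Delta f$, and $\psi^{\ell-1}\nabla f$ is
divergence-free. For $t$ slightly larger than $\min f$, all values in $(\min f,t]$ are
regular, so the flux $\int_{f=t}\psi^{\ell-1}|\nabla f|$ is independent of $t$. It is at
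most a constant times $\int_{f=t}|\nabla f|=\int_{f<t}\Delta f$, which tends to zero as
$t\to\min f$. So $\psi=0$ on an open set, and the claim follows.

Now $\nabla_X\pa f$ is a multiple of $\pa f$ for every $X$, so $\cE$ is parallel. As $M$ is
analytic and simply connected, its local and global holonomy groups agree
\cite[\S II.10]{KN}. By de Rham's theorem $M$ is a Riemannian product $\Sigma\times N$,
where $\Sigma$ is a closed surface and $u,f$ are functions on $\Sigma$. Thus $\wg$ is a
warped product. With all operators now referring to the metric $\wg_\Sigma$ induced on
$\Sigma$, equations \eqref{sol} and \eqref{eig} give
\[
\Ric+\nabla dF=\lambda\wg_\Sigma+2\ell\,du\otimes du,\qquad
\Delta f-\langle\nabla F,\nabla f\rangle=-2\lambda f.
\]

We finish with Futaki's eigenvalue estimate \cite{Fu}. Integrals are taken against
$e^{-F}$ times the area element. The operator
$L\varphi=-\varphi_{1\bar1}+F_1\varphi_{\bar1}$ on complex functions is self-adjoint, with
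quadratic form $\int|\varphi_{\bar1}|^2$, and its kernel consists of the constants. The
Bochner--Kodaira formula
\[
\int|L\varphi|^2=\int|\varphi_{\bar1\bar1}|^2+\int(\lambda+2\ell|u_1|^2)|\varphi_{\bar1}|^2
\]
shows that its nonzero eigenvalues are strictly greater than $\lambda$, because $du\ne0$
on a dense set. But $\int f=0$ and $\int|f_{\bar1}|^2=\lambda\int f^2$. Hence $f=0$, a
contradiction.
\end{proof}

Where the Levi form is nonzero, sections of $\cE\oplus\bar\cE$ and their brackets span the
complexified tangent spaces of the level sets. So, for a smooth function $\varphi$ on an
open subset of $M$,
\begin{equation}\label{CR}
\text{if $\varphi$ is real and $\pa\varphi\we\pa f=0$, then $d\varphi\we df=0$.}
\end{equation}

\section{Killing potentials and functional dependence}\label{kill}

\begin{Proposition}\label{dep}
We have $du\we df=0$ on $M$.
\end{Proposition}

The proof occupies this section, throughout which we suppose that the assertion fails. By
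\eqref{CR}, $\pa u\we\pa f$ is then nonzero on a dense open set $M'$. On $M'$ the bundle
$\cH=\ker\pa u\cap\ker\pa f\subset T^{1,0}M$ has rank $m-2\ge1$.

\subsection{The function $\nu$}

\begin{Lemma}\label{alg}
For $Z\in\cH$ we have $(1-2\ell^2\nu)\gamma_Z=(\ell-2)\gamma_Z=0$. At a point of $M'$ where
$\pa\gamma$ vanishes on $\cH$, the form $d\gamma$ is a linear combination of $du$ and $df$,
and
\begin{equation}\label{f11}
f_{i\bj}=c\,\delta_{ij}+a\,u_iu_\bj+b\,(u_if_\bj+f_iu_\bj)+b'f_if_\bj
\end{equation}
with real coefficients $a,b,b',c$.
\end{Lemma}
\begin{proof}
For $Z\in\cH$ and any $(1,0)$-form $\xi$, the symmetry of \eqref{sym} gives
\begin{equation}\label{xi}
\gamma_Z\,\xi-(h_{Z\bj}\xi_j)\,\pa u-(u_{Z\bj}\xi_j)\,\pa h=\xi_Z\,\pa\gamma.
\end{equation}
Taking $\xi=\pa u$ and $\xi=\pa h$, we find
$u_{Z\bj}u_j=h_{Z\bj}h_j=0$ and $h_{Z\bj}u_j=u_{Z\bj}h_j=\gamma_Z$. Hence
\[
f_{Z\bj}u_j=u_{Z\bj}f_j=\gamma_Z,\qquad f_{Z\bj}f_j=-2\ell\gamma_Z,\qquad w_Z=2\gamma_Z,
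\]
the last by \eqref{wk}. The first assertion now follows from \eqref{secE} and
\eqref{first}.

Suppose that $\pa\gamma$ vanishes on $\cH$, and put $v^1=u$, $v^2=h$. By \eqref{xi}, $\cH$
lies in an eigenspace of each Hermitian form $v^A_{i\bj}$, with eigenvalue $c^A$ say, and
$\pa\gamma=-c^2\pa u-c^1\pa h$. The $c^A$ are real, and
$v^A_{i\bj}=c^A\delta_{ij}+\Gamma^A_{BC}v^B_iv^C_\bj$ with Hermitian $2\times2$ matrices
$\Gamma^A$. The symmetry of \eqref{sym} now says that $\Gamma^2_{2C}=\Gamma^1_{1C}$ for
$C=1,2$. So $\Gamma^2_{21}$ and $\Gamma^1_{12}$ are real, both matrices are real, and
\eqref{f11} follows.
\end{proof}

\begin{Lemma}\label{real}
The function $\nu$ is real, and is locally a function of $f$.
\end{Lemma}
\begin{proof}
Put $\beta=r\im\nu$ and $\vartheta=\im p$. If $\beta$ is not identically zero, choose an
open subset of $M'$ on which $\beta$ and the Levi form are both nonzero. There $\pa\gamma$
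vanishes on $\cH$, by Lemma~\ref{alg}. Write $\equiv$ for equality modulo real linear
combinations of $\pa u$ and $\pa f$. Then $\pa\gamma\equiv0$, and \eqref{first} gives
$\pa w\equiv\ii\beta\,\pa f$. From \eqref{20} and \eqref{f11}, and then from \eqref{alka},
\begin{align*}
\pa r&\equiv-\ii a\vartheta\,\pa u-\ii\bigl((b+1)\vartheta+2\ell\beta\bigr)\pa f,\\
\pa\kappa&\equiv\ii a\vartheta\,\pa u+\ii\bigl((b+1)\vartheta+\beta\bigr)\pa f.
\end{align*}
With $d^c=\ii(\bpa-\pa)$, equation \eqref{first} reads
\[
d(\ell\gamma-w)=(\re\alpha)\,df+\kappa\,du+\beta\,d^cf.
\]
Apply $d$ and restrict to a level set of $f$. Using \eqref{f11}, we obtain
\[
2\beta c\,\omega+a(\beta+\vartheta)\,du\we d^cu
+\bigl(d\beta+(b+1)(\beta+\vartheta)\,du\bigr)\we d^cf=0.
\]
Restriction to $\cH\oplus\bar\cH$ gives $c=0$. Since the Levi form is nonzero, $a\ne0$, and
restriction to $\cE\oplus\bar\cE$ gives $\beta=-\vartheta$. What remains says that
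$\pa\vartheta\we\pa f=0$. By \eqref{CR}, $d\vartheta\we df=0$ on our open set, and hence
on $M$.

So $\vartheta$ is constant on each component of a regular level set of $f$. At a maximum of
$u$ on that component, $du$ is a real multiple of $df$, and $\vartheta=0$. Therefore
$\vartheta$ vanishes identically, contradicting $\vartheta=-\beta\ne0$. Thus $\nu$ is real.
The second assertion follows from \eqref{20} and \eqref{CR}.
\end{proof}

\subsection{A pair of Killing potentials}
A real function $x$ is a {\em Killing potential} if $J\nabla x$ is a Killing field, or
equivalently if $x_{ij}=0$. On a simply connected analytic Riemannian manifold, germs of
Killing fields extend globally \cite{No}. The same therefore holds on $M$ for germs of
Killing potentials.

For a function $y$ of one variable, \eqref{20} gives
$(\tau y(f))_{ij}=\tau(y''-2\ell\nu y'+\nu y)f_if_j$. Near a point of $M'$,
Lemma~\ref{real} lets us choose independent real solutions $y^1,y^2$ of
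\begin{equation}\label{lin}
y''-2\ell\nu y'+\nu y=0.
\end{equation}
The Killing potentials $x^A=\tau y^A(f)$ extend to $M$ and define a map
$x:M\to\mathbb R^2$. Since $d(x^A/\tau)\we df=0$ on $M$, we have $x=e^uy(f)$ near every
point of $M_f$, for some fundamental system $y=(y^1,y^2)$ of \eqref{lin}.

Locally, then, $(u,f)$ and $(x^1,x^2)$ are two coordinate systems on a plane domain, and we
may regard $F$ and $\eta$ as objects on that domain. Capital subscripts refer to the
coordinates $x^A$. By \eqref{F20} and \eqref{conf},
\begin{equation}\label{RH}
F_{AB}=-\eta_{AB},\qquad \Ric+F_A\nabla dx^A=\gamma g.
\end{equation}

\begin{Lemma}\label{comm}
The field $J\nabla x^1$ annihilates $x^2$. In particular, $J\nabla x^1$ and $J\nabla x^2$
commute.
\end{Lemma}
\begin{proof}
Put $G^{AB}=x^A_ix^B_\bi$, $S^{AB}=\re G^{AB}$ and $\xi^A=\Box x^A-F_BS^{AB}$. We must show
that $\im G^{12}=0$. A Killing potential satisfies $(\Box x^A)_k=-R_{k\bi}x^A_i$, so
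\eqref{RH} gives
\begin{equation}\label{dxi}
\pa\xi^A=(S^{AB}\eta_{BC}-\gamma\delta^A_C)\,\pa x^C+\ii F_B\,\pa\im G^{AB}.
\end{equation}
Also, by \eqref{box} and \eqref{lin},
\[
\xi=\tau\bigl(q-\nu r+\tfrac12(\lambda e^{-2u}-\gamma)\bigr)y
+\tau\bigl(2\re p+2\ell\nu r-\lambda fe^{-2u}\bigr)y'.
\]

We claim that, on some open subset of $M'$, both $\xi$ and $S\eta-\gamma\,\mathrm{Id}$ are
functions of $(u,f)$. Since $\nu$ is real, \eqref{first} reads
$d(\ell\gamma-w)=\alpha\,df+\kappa\,du$. So $\ell\gamma-w$, $\alpha$ and $\kappa$ are
locally functions of $(u,f)$. If $\pa\gamma$ vanishes on $\cH$ everywhere, $\gamma$ is such
a function too. By \eqref{alka}, so are $w$, $r$, $q$ and $\re p$, and the claim holds.
Otherwise Lemma~\ref{alg} gives $\ell=2$ and $\nu=1/8$ on an open set. There \eqref{alka}
shows that, modulo functions of $(u,f)$,
\[
w\equiv2\gamma,\qquad r\equiv-4\gamma,\qquad q\equiv0,\qquad\re p\equiv\gamma.
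\]
Hence $\xi\equiv0$. In the coordinates $(u,f)$ we have
$\eta=\left(\begin{smallmatrix}4&1\\1&0\end{smallmatrix}\right)$ and
$S\equiv\gamma\left(\begin{smallmatrix}0&1\\1&-4\end{smallmatrix}\right)=\gamma\eta^{-1}$,
so the claim holds again.

As $(F_1,F_2)\ne0$, \eqref{dxi} now gives $d^c\im G^{12}=a_A(x)\,dx^A$ for some real
functions $a_A$. So the $(1,1)$-form $dd^c\im G^{12}$ is a multiple of $dx^1\we dx^2$,
whose $(2,0)$-part is nonzero. It must therefore vanish. Hence $\im G^{12}$ is
pluriharmonic on $M$, and so constant. It is zero at the critical points of $x^1$.
\end{proof}

\begin{Lemma}\label{vertex}
There is a point $o\in M$ with $dx=0$ at $o$, and with the following properties.
\begin{itemize}
\item[(i)] Near $o$ we have $x=e^uy(f)$, where $y$ is analytic at $f(o)$ and
$\det(y,y')\ne0$. In particular $\nu$ is analytic, and \eqref{RH} holds, near $o$.
\item[(ii)] The form $f_{i\bj}$ at $o$ is semidefinite and nonzero.
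\end{itemize}
\end{Lemma}
\begin{proof}
First we show that $x$ has no zeros. Eliminating $\nu$ from \eqref{lin} gives
\[
\det(y,y'')=2\ell\det(y',y'').
\]
Suppose $x(z)=0$, and take an analytic arc issuing from $z$ on which $f$ is nonconstant.
Along it the $y^A$ are Puiseux series in $\delta=|f-f(z)|$. After a linear change, their
orders satisfy $0<e_1<e_2$. The right side above then has order exactly $e_1+e_2-3$, while
the left side is $O(\delta^{e_1+e_2-2})$. This is impossible.

Since $M$ is simply connected, the polar angle of $x$ is a real function on $M$. Let $z$ be
a point where it is least. After a rotation of $\mathbb R^2$, we have $x^1(z)>0=x^2(z)$ and
$x^2\ge0$ near $z$. A Killing potential is a Morse--Bott function whose critical manifolds
are complex. Let $C$ be the critical manifold of $x^2$ through $z$. It consists of local
minima of $x^2$, and $x^1>0$ on $C$ because $x$ has no zeros. By Lemma~\ref{comm},
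$J\nabla x^1$ is tangent to $C$, and hence so is $\nabla x^1$. Let $o$ be a critical point
of $x^1|_C$. Then $dx=0$ at $o$.

By the analytic Morse--Bott lemma, $t=x^2/x^1$ is, near $o$, the sum of the squares of at
least two coordinate functions. The functions $f$ and $u-\log x^1$ are constant on its
level sets, and so are analytic functions of $t$. Suppose $df/dt=0$ at $t=0$. Then $df$ and
$\Delta f$ vanish at $o$, and $f(o)=0$ by \eqref{eig}. As $t\ge0$, the function $f$ does not
change sign near $o$. The strong maximum principle for \eqref{eig} gives $f=0$, which is
excluded. So $df/dt\ne0$. This gives (ii), and shows that $(x^1,x^2)\mapsto(u,f)$ is an
analytic local diffeomorphism at $x(o)$, which gives (i).
\end{proof}

\subsection{The weights at a common zero}
The Hessians of $x^1$ and $x^2$ at $o$ commute. Diagonalize them simultaneously, and let
$w_i\in\mathbb R^2$, $i=1,\dots,m$, be the pairs of eigenvalues of $x^1_{j\bar k}$ and
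$x^2_{j\bar k}$. These {\em weights} span $\mathbb R^2$, since a Killing field is
determined by its $1$-jet. Denote by $F''$ and $F'''$ the second and third derivatives at
$x(o)$ of $F$, regarded as a function of $(x^1,x^2)$.

\begin{Lemma}\label{jets}
The number $e=F''(w_i,w_j)$ is the same for all $i\ne j$. For distinct $i,j,k$,
\[
F'''(w_i,w_i,w_j)=
\begin{cases}F'''(w_i,w_j,w_k)&\text{if }e=0,\\
F'''(w_i,w_i,w_k)&\text{if }e\ne0.\end{cases}
\]
\end{Lemma}
\begin{proof}
Since the Ricci form is closed, \eqref{RH} gives
\begin{equation}\label{closed}
dF_A\we\ii\pa\bpa x^A=d\gamma\we\omega.
\end{equation}
Choose Bochner's normal coordinates $z_i$ at $o$ (see \cite{Bo}), adapted to the
eigenvectors. Then $\omega=\ii\pa\bpa\phi$ with $\phi=|z|^2+\phi_4+O(|z|^5)$, where $\phi_4$
is homogeneous of degree four. Our two Killing fields are linear and preserve $\phi$, so
that
\[
x=x(o)+\sum_i\mu_iw_i,\qquad\mu_i=z_i\,\pa\phi/\pa z_i.
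\]
Expand \eqref{closed} in $z$. The terms of degree at most one determine the linear and
quadratic parts of $\gamma$, which are therefore invariant under the standard torus $T^m$.
The terms of degree three form an inhomogeneous linear equation, with $T^m$-invariant
coefficients, for $\phi_4$ and the quartic part of $\gamma$. We use \eqref{closed} only up
to this degree. By averaging over $T^m$, we may thus assume that $\gamma$ is
$T^m$-invariant and that
\[
\phi=|z|^2+\tfrac12\sum_{i,j}\rho_{ij}|z_i|^2|z_j|^2,\qquad\rho_{ij}=\rho_{ji}.
\]

With $\theta_j=\arg z_j$ we then have $\omega=\sum_jd\mu_j\we d\theta_j$ and
$\ii\pa\bpa\mu_i=\sum_jdH^{ij}\we d\theta_j$, where
$H^{ij}=\delta_{ij}\mu_i+\rho_{ij}\mu_i\mu_j+O(|\mu|^3)$. For the rest of this proof,
subscripts on $F$ and $\gamma$ denote derivatives in $\mu$, and all sums are written out.
Equation \eqref{closed} says that $\sum_ndF_n\we dH^{nj}=d\gamma\we d\mu_j$ for each $j$,
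up to coefficients of order $|\mu|^2$. For $i\ne j$, the coefficient of
$d\mu_i\we d\mu_j$ gives
\[
\gamma_i=F_{ij}\bigl(1+(\rho_{jj}-\rho_{ij})\mu_j\bigr)+\sum_nF_{in}\rho_{nj}\mu_n
+O(|\mu|^2).
\]
So $F_{ij}(0)$ is independent of $j\ne i$. Being symmetric, it is a constant $e$.
Differentiating once more, we get at $\mu=0$
\[
\gamma_{ik}=F_{ijk}+F_{ik}\rho_{kj}+\delta_{jk}\,e\,(\rho_{jj}-\rho_{ij})\qquad(j\ne i).
\]
If $e=0$ and $k\ne i$, this shows that $F_{ijk}$ is independent of $j\ne i$, which is the
first case. If $e\ne0$, the symmetry of $\gamma_{ik}$ gives $\rho_{kj}=\rho_{ij}$ for
distinct $i,j,k$. So the off-diagonal $\rho_{ij}$ are all equal, and taking $k=i$ shows
that $F_{iij}$ is independent of $j\ne i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dep}]
Write vectors at $x(o)$ as $W=(U,Y)$, using the coordinates $(u,f)$. Then $w_i=(U_i,Y_i)$
consists of the eigenvalues of $u_{j\bar k}$ and $f_{j\bar k}$ at $o$. The terms of
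\eqref{second} that are linear in $z$ give, for each $i$,
\begin{equation}\label{wts}
2\ell\nu Y_i\Bigl(Y_i+\sum_jY_j\Bigr)=U_i\sum_jY_j+Y_i\sum_jU_j-2U_iY_i,
\end{equation}
where $\nu=\nu(o)$. By Lemma~\ref{vertex}(ii), $\sum_jY_j\ne0$. So $Y_i=0$ implies
$w_i=0$, and every nonzero weight has a {\em slope} $s_i=U_i/Y_i$.

We have $F''(W,W)=-2\ell U^2-2UY$. By \eqref{lin}, the velocity of an affinely parametrized
line in the $x$-plane obeys $\dot U=\nu Y^2-U^2$ and $\dot Y=-2UY-2\ell\nu Y^2$. Hence
$F'''(W,W,W)=4\ell U^3+6U^2Y-2\nu Y^3$, and
\[
F''(W,\cdot)=-(2\ell U+Y,\ U),\qquad F'''(W,W,\cdot)=2(2\ell U^2+2UY,\ U^2-\nu Y^2).
\]
The determinant of these two covectors is $2Y(U^2+2\ell\nu UY+\nu Y^2)$. Consequently, if
$w_i\ne0$ and some nonzero vector is annihilated by both $F''(w_i,\cdot)$ and
$F'''(w_i,w_i,\cdot)$, then $s_i$ is a root of
\begin{equation}\label{quad}
s^2+2\ell\nu s+\nu=0.
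\end{equation}
The roots $s,s'$ of \eqref{quad} satisfy $2\ell ss'+s+s'=0$. This says that $(s,1)$ and
$(s',1)$ are orthogonal for the nondegenerate form $F''$.

Suppose $e=0$. We may assume that $w_1,w_2$ are independent. The other weights are
orthogonal to both, and so vanish. Lemma~\ref{jets} with $k=3$ gives
$F'''(w_1,w_1,w_2)=F'''(w_2,w_2,w_1)=0$. So $s_1,s_2$ are distinct roots of \eqref{quad},
and $s_1+s_2=-2\ell\nu$. Now \eqref{wts} with $i=1$ becomes $\nu Y_1(Y_1+Y_2)=0$. Thus
$\nu=0$ and \eqref{quad} has a double root, a contradiction.

Suppose $e\ne0$, so that no weight vanishes. By Lemma~\ref{jets}, both $F''(w_i,\cdot)$ and
$F'''(w_i,w_i,\cdot)$ annihilate $w_j-w_k$ for all $j,k\ne i$. So $s_i$ is a root of
\eqref{quad} unless the other $\ell$ weights coincide. The slopes cannot all be roots,
since two distinct ones would give $e=0$. We may therefore assume that $w_2=\dots=w_m$,
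with $w_1$ independent of $w_2$. Then $s=s_2$ is a root; let $s'$ be the other one. Since
$F''(w_1-w_2,w_2)=0$, we have, up to a common factor,
\[
w_2=(s,1),\qquad w_1=(s,1)+(t-1)(s',1),
\]
where $t\ne1$, and $t>0$ by Lemma~\ref{vertex}(ii). Substituting these and
$2\ell\nu=-s-s'$ into \eqref{wts} for $i=1,2$ gives
\begin{align*}
(2t^2+2\ell t+\ell)\,s+(2t^2+2\ell t-\ell)\,s'&=0,\\
(2t+3\ell)\,s+(2t+\ell)\,s'&=0.
\end{align*}
The determinant of this system is $-4\ell(t-1)(t+\ell)\ne0$. So $s=s'=0$, and $w_1,w_2$ are
dependent. This contradiction completes the proof.
\end{proof}

\section{Associated differential equations}\label{ode}

\subsection{Reduction to one variable}\label{geo}
Following \cite{DM1}, a nonconstant Killing potential $x$ is called a {\em special
K\"ahler--Ricci potential} if, wherever $dx\ne0$, the orthogonal complement of
$\operatorname{span}(\nabla x,J\nabla x)$ lies in an eigenspace of $\nabla dx$ and in an
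eigenspace of $\Ric$. The argument for the next lemma is essentially that of
\cite[\S6]{Ma2} and \cite[\S3]{Ma1}.

\begin{Lemma}\label{skrp}
There is a special K\"ahler--Ricci potential $x$ on $M$ with $dx\we du=dx\we df=0$.
\end{Lemma}
\begin{proof}
The function $F$ is nonconstant, since otherwise \eqref{F20} gives $u_iu_j=0$. By
Proposition~\ref{dep}, $u$ and $h$ are functions of $F$ on some open set. By \eqref{F20}, a
nonconstant solution $x(F)$ of $x''=2u'h'x'$ is a Killing potential. Extend it to $M$.

Where $dx\ne0$, the functions $u,h,F$ are locally functions of $x$. With primes now
denoting $d/dx$, we get $F''=-2u'h'$ and $\Ric+F'\nabla dx=\gamma g$. Therefore
$F''dx\we\ii\pa\bpa x=d\gamma\we\omega$. As $m\ge3$, this implies $d\gamma\we dx=0$, and
then that $F''\,\ii\pa\bpa x-\gamma'\omega$ is a multiple of $dx\we d^cx$. This proves the
lemma unless $F''$ vanishes identically.

In that case $h$ and $\gamma$ are constant, and $f=h-\ell u$. Then \eqref{eig} and the
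formula for $\gamma$ in \eqref{conf} give
$\ell(\lambda-\gamma e^{2u})=2\lambda(h-\ell u)$. This is impossible, as $\lambda>0$ and
$u$ is nonconstant.
\end{proof}

We now use the classification of Derdzinski and Maschler \cite{DM2} (Theorem~29.2 in the
arXiv version). It states that a compact K\"ahler manifold of complex dimension $m\ge3$
with a special K\"ahler--Ricci potential $x$ is of one of two types. In the first, $M$ is
the projective compactification of a Hermitian holomorphic line bundle over a compact
K\"ahler--Einstein manifold $(N,g_N)$, whose curvature is a multiple of the K\"ahler form
$\omega_N$. The metric is given by the Calabi ansatz, and $x$ is a strictly monotone
function of the fibre norm. In the second, $M=\CP^m$, and the same description holds for
the tautological bundle over $N=\CP^{m-1}$, with the zero section contracted to a point.

The level sets of $x$ are connected, so $u$ and $f$ are functions of $x$. The line bundle
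is not flat, by Proposition~\ref{notflat}. Away from the two critical manifolds of $x$ we
can therefore write
\begin{equation}\label{ansatz}
\wg=dt^2+a(t)^2\theta^2+b(t)^2g_N,\qquad f=f(t),\qquad0<t<L,
\end{equation}
where $\theta$ is a constant multiple of the connection form, $d\theta=2\omega_N$, and
$\Ric_N=c_Ng_N$. The functions $a,b,f$ are analytic on $[0,L]$, and $a,b>0$ on $(0,L)$.

An end of $[0,L]$ is a {\em hypersurface end} or a {\em point end}, according to the
critical manifold it represents. At a hypersurface end $a$ is odd with $a'\ne0$, while $b$
and $f$ are even and $b>0$. There is at most one point end, and we place it at $t=L$. If
it occurs, we scale $g_N$ so that $\theta^2+g_N$ is the metric of the unit sphere. Then
$c_N=2m$, and $a,b$ are odd at $L$ with $a'(L)=b'(L)=-1$, while $f$ is even.

\subsection{The system}
The auxiliary symbols of \S\S\ref{eqs}--\ref{kill} are not needed in the rest of this
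section, and we reuse some of the letters. Let $k=2m-2\ge4$ and
\[
y=a/b^2,\qquad Q=a/b,\qquad\rho=b^ke^{-f}.
\]
For the metric \eqref{ansatz}, equation \eqref{sol} consists of the three equations
\begin{align*}
-\frac{a''}a-k\frac{b''}b+f''&=\lambda,\\
-\frac{a''}a-k\frac{a'b'}{ab}+ky^2+f'\frac{a'}a&=\lambda,\\
-\frac{b''}b-\frac{a'b'}{ab}-(k-1)\frac{b'^2}{b^2}+\frac{c_N}{b^2}-2y^2+f'\frac{b'}b&=\lambda.
\end{align*}
Introduce a variable $s\in(s_-,s_+)$ by $ds=y\,dt$, let a dot denote $d/ds$, and set
\begin{gather*}
A=\dot a/a,\qquad B=\dot b/b,\qquad v=\dot f,\qquad T=\dot B+1-B^2,\\
\chi=A-B=\dot Q/Q,\qquad G=v-kB=-\dot\rho/\rho,\qquad\ve=c_NQ^{-2}-k-2.
\end{gather*}
Here $ky^2T$ is the difference between the Ricci eigenvalues of $\wg$ in the circle
direction and in the radial direction. Our aim is to show that it vanishes. In dimension
four, the ratio $Q$ and the quantities $B\pm1$, which measure the failure of the two
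K\"ahler conditions, are used by Appleton \cite{Ap} and in \cite{RT,DRT}; the last paper
also relies on a Sturm comparison.

The second and third equations above, and the difference of the first two, become
\begin{equation}\label{sys}
\begin{aligned}
\dot A&=(G-2\chi)A+k-\lambda y^{-2},\\
\dot B&=(G-2\chi)B-2+c_NQ^{-2}-\lambda y^{-2},\\
\dot v&=2Bv+kT.
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{chi}
\dot\chi=(G-2\chi)\chi-\ve,\qquad\dot\ve=-2\chi(\ve+k+2),\qquad\dot G=2BG+k(1+B^2).
\end{equation}
In particular $G/b^2$ is strictly increasing. Next, differentiate the second equation of
\eqref{sys}, using \eqref{chi} and $\dot y=(\chi-B)y$. The terms containing $c_N$ and
$\lambda$ add up to $-2(\chi-B)(c_NQ^{-2}-\lambda y^{-2})$, and can be eliminated by the
same equation. This gives $\dot T=(G-4\chi)T+(B^2-1)v$, that is,
\begin{equation}\label{T}
\frac d{ds}(\rho Q^4T)=\rho Q^4(B^2-1)v.
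\end{equation}

At a hypersurface end $s$ has a finite limit, $Q^2$ has a simple zero as a function of $s$,
and $B,v,T$ and $\rho>0$ are smooth in $s$ up to the end. So \eqref{T} gives
\begin{equation}\label{bolt}
T=O(Q^2)\quad\text{at a hypersurface end.}
\end{equation}
At a point end $s_+=\infty$, and
\begin{equation}\label{nut}
Q\to1,\qquad A,B\to-1,\qquad G\to k,\qquad\ve,\rho,T\to0.
\end{equation}

\subsection{Estimates}

\begin{Lemma}\label{uni}
We have $\ve>0$ on $(s_-,s_+)$. If there is a point end, then $\chi>0$ everywhere, and we
put $s_0=\infty$. Otherwise, after replacing $t$ by $L-t$ if necessary, there is
$s_0\in(s_-,s_+)$ such that $\chi>0$ for $s<s_0$ and $\chi<0<G$ for $s>s_0$.
\end{Lemma}
\begin{proof}
The function $Q$ vanishes at hypersurface ends, so its maximum is attained in the interior
or at the point end. There $\ve\ge0$, by \eqref{chi} or \eqref{nut}. Hence $c_N>0$ and
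$\ve\ge0$ everywhere. At an interior zero of $\ve$ we would have $\chi=0$, and uniqueness
for \eqref{chi} would make $Q$ constant. So $\ve>0$.

Consequently $\dot\chi<0$ at every zero of $\chi$, and there is at most one such zero. If
there is a point end, $Q$ is largest there, so $\chi>0$. Otherwise $\chi$ has exactly one
zero $s_0$. Reversing $t$ changes the sign of $G$, so we may assume $G(s_0)\ge0$. Then
$G>0$ for $s>s_0$.
\end{proof}

For $s<s_0$ put $R=\ve/\chi>0$. By \eqref{chi},
\begin{equation}\label{R}
\dot\chi=\chi(G-R-2\chi),\qquad\dot R=R(R-G)-2k-4.
\end{equation}

\begin{Lemma}\label{Rbd}
At any $s<s_0$ we have
\begin{itemize}
\item[(i)] $R>\frac34G$;
\item[(ii)] $R>\frac{16}{17}G+\frac98B$, if $T\ge0$ on $[s,s_0)$;
\item[(iii)] $R>\frac{16}{17}G$, if $B\ge-1$ on $[s,s_0)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Each assertion has the form $\delta>0$, where $\delta=R-\alpha G-cB$ with constants
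$\alpha,c$. At a zero of $\delta$,
\begin{gather*}
\dot\delta=-\Pi-(2k+4+\alpha k-c)-cT,\\
\Pi=\alpha(1-\alpha)G^2+(2\alpha+c-2\alpha c)BG+(\alpha k+c-c^2)B^2.
\end{gather*}
We check that $\dot\delta<0$ at any such zero in $[s,s_0)$. In case (i),
$\Pi\ge\frac3{16}(G+4B)^2$. In case (ii),
\[
\Pi\ge\tfrac{16}{289}G^2+\tfrac{121}{136}BG+\tfrac{3943}{1088}B^2\ge0,
\]
since $(121/136)^2<4/5<3943/4913$. In case (iii), $G=R/\alpha>0$ and
$\Pi=\alpha(G^2/17+2BG+kB^2)$. This is nonnegative if $B\ge0$, and at least $-13\alpha$ if
$-1\le B\le0$. On the other hand $2k+4+\alpha k\ge12+4\alpha>13\alpha$.

So if $\delta(s)\le0$, then $\delta<0$ on $(s,s_0)$. For finite $s_0$ this is impossible,
as $R\to\infty$ at $s_0$. For $s_0=\infty$ it gives $\limsup R\le\alpha k-c<k=\lim G$. Then
$\dot R\le-2k-4$ for large $s$, contradicting $R>0$.
\end{proof}

\begin{Lemma}\label{conc}
If $A(s)>0$, $G(s)>0$, and $B<0$ on $[s,s_+)$, then $\dot A\le-2\chi A$ at $s$.
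\end{Lemma}
\begin{proof}
Since $a\to0$ at $s_+$, the function $A$ has a first zero $s'>s$. On $[s,s']$ both $y$ and
$G/b^2$ are positive and increasing. By \eqref{sys}, the derivative of $\rho Q^2A$ is
$-\rho b^2(\lambda-ky^2)$. Hence
\[
0<(\rho Q^2A)(s)=\int_s^{s'}\rho b^2(\lambda-ky^2)\le
\bigl(\lambda-ky(s)^2\bigr)\int_s^{s'}\rho b^2.
\]
Since $\dot\rho=-G\rho$, the last integral is at most
$(b^2/G)(s)\int_s^{s'}G\rho\le(\rho b^2/G)(s)$. Thus $GA\le\lambda y^{-2}-k$ at $s$. By
\eqref{sys}, this is the assertion.
\end{proof}

\subsection{Solutions of the system}

\begin{Proposition}\label{T0}
The function $T$ vanishes identically.
\end{Proposition}
\begin{proof}
Suppose not. As a function of $t$, $T$ is meromorphic on $[0,L]$, so it has finitely many
zeros. Let $I=(s_1,s_+)$ be the last maximal interval on which $T\ne0$. On $I$ put
\[
Y=\frac d{ds}\log(Q^4|T|)=G+\frac{(B^2-1)v}T,
\]
the second equality being \eqref{T}. Differentiating the last expression, and using
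\eqref{sys}--\eqref{T} and $\dot B=T+B^2-1$, we obtain the Riccati equation
\begin{equation}\label{ric}
\dot Y=\Psi(Y),\qquad\Psi(Y)=4kB^2+4BY+(G-Y)(Y-4\chi).
\end{equation}
For a continuous, piecewise smooth function $W$ write $D(W)=\Psi(W)-\dot W$. On an interval
where $D(W)\ge0$, each of the inequalities $Y>W$ and $Y\ge W$ persists as $s$ increases, by
Gronwall's lemma. A superscript $+$ will denote the positive part.

Let $0<n<6$ and $Q_*(s)=Q(\min(s,s_0))$. Then $Y-n\chi^+$ is the logarithmic derivative of
$Q^4|T|/Q_*^n$. By \eqref{bolt} and \eqref{nut}, this function tends to zero at both ends
of $I$. Therefore
\begin{equation}\label{ends}
\begin{aligned}
&Y>n\chi^+\text{ at points arbitrarily close to }s_1,\\
&Y<n\chi^+\text{ at points arbitrarily close to }s_+.
\end{aligned}
\end{equation}
For $s>s_0$ we have $D(n\chi^+)=4kB^2-4G\chi>0$. For $s<s_0$, \eqref{R} gives
\begin{equation}\label{Dn}
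D(n\chi^+)=4kB^2+4nB\chi+n(6-n)\chi^2+\chi(nR-4G).
\end{equation}

\smallskip\noindent
{\em Case 1: $T>0$ on $I$, or $B\ge-1$ on $I$.}
Take $n=17/4$. By parts (ii) and (iii) of Lemma~\ref{Rbd}, the expression \eqref{Dn} is at
least
\[
16B^2+\tfrac{697}{32}B\chi+\tfrac{119}{16}\chi^2\qquad\text{or}\qquad
16B^2+17B\chi+\tfrac{119}{16}\chi^2,
\]
respectively. Both forms are positive definite, since $(697/32)^2<476$. So
$D(n\chi^+)\ge0$ on $I$, which contradicts \eqref{ends}.

\smallskip\noindent
{\em Case 2: $T<0$ on $I$, and $B<-1$ somewhere on $I$.}
On $I$ we have $\dot B<0$ whenever $|B|\le1$. So each of the inequalities $B<1$, $B<0$ and
$B<-1$ persists as $s$ increases. The function $\rho Q^4T$ is negative on $I$ and tends to
zero at both ends. By \eqref{T}, $v>0$ at points arbitrarily close to $s_+$. Since $v/b^2$
is decreasing by \eqref{sys}, we have $v>0$ on all of $I$. By \eqref{T} again, $|B|<1$ at
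points arbitrarily close to $s_1$.

Hence there is $s_*\in I$ with $|B|<1$ on $(s_1,s_*)$ and $B<-1$ on $(s_*,s_+)$, and
\[
Y>G\text{ on }(s_1,s_*),\qquad Y(s_*)=G(s_*).
\]
Wherever $B<0$ on $I$ we have $G=v-kB>0$. So Lemma~\ref{conc} gives
$-\dot A\ge2A(A-B)$ at all points of $I$ where $B<0<A$.

We first claim that $Y>W$ on $(s_1,s_*)$, where $W=n\min(\chi,A)^+$ and $n=16/3$. Where
$B>0$ we have $W=n\chi^+$, and $D(W)\ge0$ by \eqref{Dn} and Lemma~\ref{Rbd}(i). Where $B<0$
and $W>G$ we have $W=nA$ and $0<G<nA$, so that
\begin{align*}
D(W)&\ge4kB^2+4nAB+(G-nA)\bigl((n-4)A+4B\bigr)+2nA(A-B)\\
&\ge16B^2+\tfrac{32}3AB+\tfrac{32}9A^2\ge0.
\end{align*}
Thus $D(W)\ge0$ wherever $W>G$. By \eqref{ends}, $Y>W$ at points arbitrarily close to
$s_1$. At a first subsequent point of $(s_1,s_*)$ with $Y=W$ we would have $W>G$. Then
$D(W)\ge0$ just before that point, which is impossible. This proves the claim. Letting
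$s\to s_*$ gives $G\ge\frac{16}3A^+$ at $s_*$.

On $[s_*,s_+)$ we compare $Y$ with $W_1=\frac12G+\frac83A^+$. We have just seen that
$Y\ge W_1$ at $s_*$. Here $B^2\ge1$, so $\dot G\le2BG+2kB^2$. Where $A>0$,
\begin{align*}
D(W_1)&\ge3kB^2+3BG+\tfrac14G^2-2AG+\tfrac{80}9A^2-\tfrac{16}3AB\\
&=\bigl(\tfrac12G-2A+3B\bigr)^2+(3k-9)B^2+\tfrac{20}3AB+\tfrac{44}9A^2\ge0,
\end{align*}
because $3k-9\ge3$. Where $A<0$,
\[
D(W_1)\ge\bigl(\tfrac12G+3B\bigr)^2+(3k-9)B^2-2AG\ge0.
\]
Hence $Y\ge W_1>0$ on $[s_*,s_+)$. So $Q^4|T|$ is increasing there, although it tends to
zero at $s_+$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem A}\label{end}

Suppose that $\wg$ is not Einstein. Then it is a gradient shrinking soliton with
nonconstant soliton function \cite{Pe,Iv1}, and $\pi_1(M)$ is finite \cite{De1}. Assume
first that $M$ is simply connected, so that \S\S\ref{eqs}--\ref{ode} apply. By
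Proposition~\ref{T0} and \eqref{T}, $(B^2-1)v=0$. Since $f$ is nonconstant, $B$ is
identically $1$ or identically $-1$.

Let $\bar J$ be the complex structure that agrees with $J$ on the horizontal distribution
and with $-J$ on the fibres (cf.\ \cite[\S5]{Ma1}). The fundamental forms of $\wg$ for $J$
and $\bar J$ are, in some order, $\Omega_\pm=\pm a\,dt\we\theta+b^2\omega_N$, and
\[
d\Omega_\pm=2y(B\mp1)\,dt\we b^2\omega_N.
\]
So exactly one of them is closed. It is not the one belonging to $J$, as $\tau$ is
nonconstant. The exterior derivative of the form belonging to $J$ is smooth on $M$, and its
norm is a nonzero constant times $y$. Thus $y$ is bounded, and there is no point end.
Therefore $M$ is a $\CP^1$-bundle over $N$, the structure $\bar J$ extends to $M$, and
$(\wg,\bar J)$ is a non-Einstein K\"ahler--Ricci soliton given by the Calabi ansatz. In
other words, it is a Koiso--Cao soliton.

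Since $T=0$, the Ricci tensor of $\wg$ is $J$-invariant. Its $(2,0)$-part is
$2\ell\sigma_{ij}$, so $\nu=0$ in Lemma~\ref{nu}. By \eqref{20}, $\tau$ and $\tau f$ are
then Killing potentials. Being functions of the Killing potential $x$ of Lemma~\ref{skrp},
they are affine in $x$. Hence $\tau$ is a special K\"ahler--Ricci potential, and $f$ is an
affine function of $1/\tau$.

In general, apply the above to the universal cover of $M$. The deck transformations
preserve $g$, $J$ and $\tau$. They therefore preserve $\bar J$, which is obtained by
reversing $J$ on $\operatorname{span}(\nabla\tau,J\nabla\tau)$. So $(M,\bar J,\wg)$ is a
compact shrinking K\"ahler--Ricci soliton. It is then a Fano manifold, hence simply
connected, and the covering is trivial. \qed

\begin{proof}[Proof of Corollary \ref{lck}]
If the soliton is not Einstein, its fundamental group is finite. Its Lee form, being
closed, is then exact, and the metric is globally conformal to a K\"ahler metric. Either
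the conformal factor is constant, or Theorem~\ref{main} applies.
\end{proof}

\end{document}
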